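\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\Qq}{\mathbb Q}
\newcommand{\Zz}{\mathbb Z}
\DeclareMathOperator{\Tors}{Tors}
\DeclareMathOperator{\spn}{spn}
\DeclareMathOperator{\aug}{aug}
\DeclareMathOperator{\sing}{sing}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title{A direct proof of the torsion estimates for folded surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Turaev bounded the complexity of folded surfaces in a 3-manifold $M$ from below by means of the abelian torsion of $M$. He gave one estimate for $b_1(M)\geq 1$ and another for rational homology spheres. We show that both are cases of a single inequality, which we derive from the basic properties of torsion by counting rows in a determinant.
\end{abstract}

\maketitle

\section{Introduction}

Seifert's bound for the genus of a knot \cite{se} comes from counting the rows of a matrix whose determinant is the Alexander polynomial. McMullen \cite{mc} extended this bound to the Thurston norm, and Turaev \cite{tu} found a counterpart for homology with coefficients in $\Qq/\Zz$. For a compact connected oriented 3-manifold $M$ and $x\in H_2(M;\Qq/\Zz)$, he introduced a number $\theta(x)$ measuring how simple a folded surface representing $x$ can be. His main results, Theorems 4.1 and 5.1 of \cite{tu}, bound $\theta(x)$ from below in terms of $(u-1)\tau$, where $u\in H_1(M)$ is the Bockstein image of $x$ and $\tau$ is the maximal abelian torsion of $M$. The first theorem assumes that $b_1(M)\geq 1$. The second treats rational homology spheres and involves a correction term depending on a parity.

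The proofs in \cite{tu} rest on several results of the monograph \cite{tu02}. They need the torsion estimate for the Thurston norm, in separate versions for $b_1\geq 2$ and $b_1=1$ (Chapter IV), and a gluing theorem (VII.1.4). For rational homology spheres they also need the splitting of the torsion of a knot exterior into a polynomial part and a polar part governed by a Chern class (II.4.5), and a surgery formula for the polynomial part (X.4.d). We know of no other proof of the two estimates. The later bound of Ni and Wu \cite{nw}, whose proof was simplified by Wu and Yang \cite{wy}, is an independent inequality involving Heegaard Floer correction terms.

We prove both theorems without quoting any of these results. The starting point is that subtracting Turaev's correction term merely rounds each coefficient of $(u-1)\tau$ to the nearest integer, leaving half-integers unchanged. Both theorems therefore say that
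\[
\theta(x)\ \geq\ \spn\,\{\,h\cdot x \mid h \text{ has coefficient of absolute value} \geq 1/2 \text{ in } (u-1)\tau\,\},
\]
where $\spn$ is the length of a shortest arc of $\Qq/\Zz$ containing the set.

This inequality has a short proof. The exterior $E$ of the singular circle of a folded surface gives a determinant $D\in\Zz[H_1(E)]$. By the Leibniz rule, the coefficients of $(u-1)\tau$ are the first moments of $D$ along the fibres of $H_1(E)\to H_1(M)$. Seifert's count, applied to one component of the surface at a time, bounds the width of $D$. Outside a short arc, each fibre then carries at most one term of $D$, and its moment is smaller than $1/2$. No Euler structures, Chern classes or polar parts occur in this argument, and the surface need not be minimized or rearranged.

Section \ref{s:def} fixes the definitions and lists the three classical properties of torsion that we use. Section \ref{s:det} studies $D$. The inequality is proved in Section \ref{s:main}, together with Turaev's first theorem. His second theorem is deduced in Section \ref{s:qhs}. Section \ref{s:misc} contains an example and comments on the sources of the argument.

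We work in the PL category. Homology is integral unless other coefficients are shown, and first homology groups are written multiplicatively.

\section{Folded surfaces and torsions}\label{s:def}

\subsection{Folded surfaces}
The following notions come from \cite{tu}. A \emph{simple folded surface} is a compact 2-polyhedron $X$ whose non-manifold points, boundary points included, form an oriented circle $K=\sing(X)$. Near a point of $K$ it consists of finitely many half-planes joined along their boundary. The surface $X-K$ is oriented, and the boundary of the resulting 2-chain is required to be $i_XK$ with $i_X\geq 1$. Closed components are allowed, and different sheets may induce opposite orientations on $K$.

For a compact surface $S$, let $\chi_-(S)$ be the sum of $\max(-\chi(S_j),0)$ over its components $S_j$. Define $\chi_-(X)$ by applying this to $X$ cut open along $K$.

If $X$ is embedded in an oriented 3-manifold $M$, the chain $i_X^{-1}X$ defines a class $[X]\in H_2(M;\Qq/\Zz)$. The Bockstein homomorphism $d:H_2(M;\Qq/\Zz)\to\Tors H_1(M)$ takes $[X]$ to $[K]$. Turaev's functions are
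\[
\theta(x)=\inf_{[X]=x}\frac{\chi_-(X)}{i_X},\qquad \Theta(u)=\inf_{d(x)=u}\theta(x).
\]
We write $h\cdot x\in\Qq/\Zz$ for the intersection number of $h\in H_1(M)$ with $x$. The \emph{span} $\spn A$ of a finite set $A\subset\Qq/\Zz$ is the least length of a closed interval of $\Qq$ whose image contains $A$.

\subsection{Group rings}
Let $H$ be a finitely generated abelian group. For $a=\sum_h a_hh\in\Qq[H]$, put $B_a=\{h\mid a_h\neq0\}$ and $\aug(a)=\sum_h a_h$. The total ring of fractions $Q(H)$ of $\Qq[H]$ is a finite product of fields. We call the maps onto these fields its \emph{projections}.

A ring homomorphism $\psi$ from $\Zz[H]$ to a field is \emph{non-trivial} if $\psi(h)\neq1$ for some $h\in H$. If $h$ has infinite order, then $h-1$ is not a zero-divisor. So for infinite $H$ all projections are non-trivial. For finite $H$ we have $Q(H)=\Qq[H]$, and $\aug$ is the only trivial projection.

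\subsection{Torsions}
Let $N$ be a compact connected oriented 3-manifold and $H=H_1(N)$. A cell or handle decomposition of $N$ gives a free chain complex over $\Zz[H]$, that of the maximal abelian covering. A basis is obtained by ordering, orienting and lifting the cells. For a ring homomorphism $\psi$ from $\Zz[H]$ to a field $F$, let $\tau^\psi(N)\in F$ be the torsion of the induced based complex over $F$, taken to be $0$ if that complex is not acyclic. Our convention is that multiplication by $a\neq0$, from $F$ in degree $i+1$ to $F$ in degree $i$, has torsion $a^{(-1)^{i+1}}$.

The \emph{maximal abelian torsion} $\tau(N)\in Q(H)$ is the element whose image under each projection $\psi$ is $\tau^\psi(N)$, the same basis being used for all $\psi$. It vanishes if $\chi(N)\neq0$. Write $\doteq$ for equality up to a factor in $\pm H$. We use the following classical facts, see \cite{mi66, tu01}.

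\smallskip
\emph{Invariance.} Up to $\doteq$, the element $\tau(N)$ does not depend on the decomposition or the basis. Its multiples by $\pm H$ are called its \emph{representatives}.

\emph{Multiplicativity.} If a subcomplex $C'$ of a based complex $C$ over a field is spanned by basis vectors and $C/C'$ is acyclic, then $\tau(C)=\pm\tau(C')\,\tau(C/C')$. The sign depends only on the numbers and the ordering of the basis vectors.

\emph{Duality} (\cite{mi62}, \cite[Appendix]{tu86}, \cite[\S14]{tu01}). If $\partial N$ is a torus, then $\overline{\tau(N)}\doteq\tau(N)$, where the bar is the involution of $Q(H)$ induced by $h\mapsto h^{-1}$.

\section{Determinants and knot exteriors}\label{s:det}

\subsection{Preliminaries}
The two lemmas of this subsection are standard, cf.\ \cite{tu01,tu02}. We prove them because we need them for non-acyclic complexes as well.

Let $Y$ be a compact connected oriented 3-manifold with $\partial Y\neq\emptyset$ and $\chi(Y)=0$. Take any handle decomposition of $Y$ with one 0-handle and no 3-handles. It presents $\pi_1(Y)$ with $r+1$ generators and $r$ relators for some $r\geq 0$, so $H_1(Y)$ is infinite. In the chain complex $C_2\to C_1\to C_0=\Zz[H_1(Y)]$, the rows of the $r\times(r+1)$ matrix of $\partial_2$ are the abelianized Fox derivatives of the relators.

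Given $g\in H_1(Y)$, choose a word representing $g$ and let $c_g\in C_1$ be its row of Fox derivatives, so that $\partial_1c_g=g-1$. Append $c_g$ to the matrix of $\partial_2$ as a last row, and let $\Delta_Y(g)\in\Zz[H_1(Y)]$ be the determinant. Applying $\aug$ to this square matrix gives a presentation matrix of $H_1(Y)/\langle g\rangle$. When that group is finite, we get
\begin{equation}\label{e:aug}
\aug\Delta_Y(g)=\pm\,|H_1(Y)/\langle g\rangle|.
\end{equation}

\begin{lemma}\label{l:det}
For every non-trivial $\psi:\Zz[H_1(Y)]\to F$,
\[
\psi(\Delta_Y(g))=(\psi(g)-1)\,\tau^\psi(Y).
\]
In particular, $\Delta_Y(g)=(g-1)\,\tau(Y)$.
\end{lemma}

\begin{proof}
Over $F$ the map $\partial_1$ is onto. Its kernel has dimension $r$ and contains the first $r$ rows. If these rows are dependent, the complex is not acyclic and both sides vanish. If $\psi(g)=1$, all $r+1$ rows lie in the kernel and again both sides vanish. In the remaining case the complex is acyclic, and its torsion is $\psi(\Delta_Y(g))/(\psi(g)-1)$ by definition.
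\end{proof}

\begin{lemma}\label{l:fill}
Suppose that $Y$ is the exterior of an oriented knot in a compact connected oriented 3-manifold $N$. Let $u\in H_1(N)$ be the class of the knot, and let $\iota:\Zz[H_1(Y)]\to\Zz[H_1(N)]$ be induced by inclusion. There is a representative $\tau$ of $\tau(N)$ such that
\[
\psi\iota(\Delta_Y(g))=\psi\bigl((\iota(g)-1)(u-1)\,\tau\bigr)
\]
for all $g\in H_1(Y)$ and all non-trivial projections $\psi$ of $Q(H_1(N))$.
\end{lemma}

\begin{proof}
By Lemma \ref{l:det}, it suffices to show that $\tau^{\psi\iota}(Y)=\pm(\psi(u)-1)\,\tau^\psi(N)$, with a sign independent of $\psi$. We obtain $N$ from $Y$ by adding a 2-handle and a 3-handle. For suitable lifts and orientations of these handles, the differential of the relative complex is multiplication by $u-1$. If $\psi(u)\neq1$, the formula follows from multiplicativity.

If $\psi(u)=1$, the twisted homology group $H_3(N,Y;\psi)$ is non-zero. Since $\psi$ is non-trivial, Poincar\'e duality gives $H_3(N;\psi)=0$. The exact sequence of the pair shows that $H_2(Y;\psi\iota)\neq0$, and both sides of the formula vanish.
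\end{proof}

\subsection{Moments}\label{ss:mom}
For the rest of this section, $M$ is a compact connected oriented 3-manifold with $\chi(M)=0$, and $H=H_1(M)$. If $H$ is finite, then $0=1+b_2(M)-b_3(M)$, so $M$ is closed.

Let $K$ be an oriented knot in the interior of $M$ with class $u\in\Tors H$. Let $E$ be its exterior, $G=H_1(E)$, and $\mu\in G$ a meridian with either orientation. In the exact sequence
\[
H_2(M)\longrightarrow H_2(M,E)=\Zz\longrightarrow G\stackrel{\iota}{\longrightarrow}H\longrightarrow1,
\]
the first map is intersection with $u$ and so is zero. Thus the kernel of $\iota$ is the infinite cyclic group $\langle\mu\rangle$. Fix any homomorphism $\varphi:G\to\Qq$ with $\varphi(\mu)=1$, and put
\[
D=\Delta_E(\mu)=(\mu-1)\,\tau(E)\in\Zz[G].
\]
Let $s$ be the average of the least and greatest elements of $\varphi(B_D)$, or $s=0$ if $D=0$. Let $\tau$ be the representative of $\tau(M)$ given by Lemma \ref{l:fill}.

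\begin{lemma}\label{l:mom}
The element $(u-1)\tau$ lies in $\Qq[H]$. There is a number $\varepsilon$, equal to $0$ for infinite $H$ and to $\pm1$ for finite $H$, such that for all $h\in H$,
\begin{equation}\label{e:mom}
\sum_{\iota(g)=h}D_g=\varepsilon,\qquad
\sum_{\iota(g)=h}(\varphi(g)-s)\,D_g=((u-1)\tau)_h.
\end{equation}
\end{lemma}

\begin{proof}
Since $\iota(\mu)=1$, Lemma \ref{l:fill} shows that every non-trivial projection kills $\iota(D)$. For infinite $H$ this means that $\iota(D)=0$. For finite $H$ it means that $\iota(D)=\varepsilon\sum_{h\in H}h$, and \eqref{e:aug} gives $\varepsilon=\pm1$. This proves the first formula.

Define an additive map $\nabla:\Zz[G]\to\Qq[H]$ by $\nabla g=\varphi(g)\,\iota(g)$ for $g\in G$. The remaining claims amount to
\begin{equation}\label{e:nabla}
\nabla D-s\,\iota(D)=(u-1)\tau.
\end{equation}
We have $\nabla(ab)=(\nabla a)\,\iota(b)+\iota(a)\,\nabla b$ and $\nabla(\mu-1)=1$. By Lemma \ref{l:det}, $(\mu-1)\Delta_E(g)=(g-1)D$ for all $g\in G$. Applying $\nabla$ gives
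\[
\iota(\Delta_E(g))=(\iota(g)-1)\,\nabla D+(\nabla g)\,\iota(D).
\]
Given a non-trivial projection $\psi$, choose $g$ with $\psi\iota(g)\neq1$. Apply $\psi$, use Lemma \ref{l:fill}, and cancel $\psi\iota(g)-1$. The result is $\psi((u-1)\tau)=\psi(\nabla D)$. So \eqref{e:nabla} holds under all non-trivial projections.

For finite $H$ we must also compare augmentations, that is, prove that
\[
\sum_{g\in G}(\varphi(g)-s)\,D_g=0.
\]
Here $\partial E$ is a torus, and duality gives $D=\pm\gamma\overline D$ for some $\gamma\in G$. The sign is $+$ because $\aug D\neq0$. Hence the involution $g\mapsto\gamma g^{-1}$ preserves the coefficients of $D$. On the values of $\varphi$ it acts as a reflection preserving $\varphi(B_D)$, which must be the reflection in $s$. The sum is therefore equal to its negative.
\end{proof}

\subsection{Widths}
For $\xi\in\Hom(G,\Qq)$, define the \emph{width} of a non-zero $a\in\Zz[G]$ by
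\[
w_\xi(a)=\max\xi(B_a)-\min\xi(B_a),
\]
and set $w_\xi(0)=0$. For fixed $a$, this is a semi-norm in $\xi$. If $a\neq0$ and $g\in G$ has infinite order, then
\begin{equation}\label{e:add}
w_\xi((g-1)a)=w_\xi(a)+|\xi(g)|.
\end{equation}
Indeed, if $\xi(g)\neq0$, the terms of extreme $\xi$-degree in $ga-a$ cannot cancel. If $\xi(g)=0$, multiplication by $g-1$ is injective and preserves $\xi$-degrees.

\begin{lemma}\label{l:width}
Let $S\subset E$ be a compact oriented properly embedded surface, and let $\xi(g)=g\cdot S$ for $g\in G$. Then $w_\xi(D)\leq|\xi(\mu)|+\chi_-(S)$.
\end{lemma}

\begin{proof}
We may assume that $D\neq0$. The function
\[
\|\eta\|=\max\bigl(w_\eta(D)-|\eta(\mu)|,\,0\bigr)
\]
is a semi-norm on $\Hom(G,\Qq)$. For finite $H$ this is clear, since $\Hom(G,\Qq)$ is a line. For infinite $H$ we have $\iota(D)=0$, so $D=(\mu-1)P$ with $P\in\Zz[G]$, and $\|\eta\|=w_\eta(P)$ by \eqref{e:add}. We have to prove that $\|\xi\|\leq\chi_-(S)$. As $\xi$ and $\chi_-(S)$ are sums over the components of $S$, it suffices to treat a connected $S$ with $\xi\neq0$.

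Such an $S$ does not separate $E$. Choose a knot in the interior of $E$ meeting $S$ transversely in one point. Let $t\in G$ be its class, $Y\subset E$ its exterior, and $j:\Zz[H_1(Y)]\to\Zz[G]$ the map induced by inclusion. The punctured surface $S'=S\cap Y$ is a disk with $b=2-\chi(S)$ bands.

Cutting $Y$ along $S'$ gives a connected manifold $W$ with non-empty boundary. Decompose $W$ into one 0-handle and some 1-handles and 2-handles. Gluing back $S'\times[0,1]$ adds one 1-handle for the disk and one 2-handle for each band. Thus the presentation of $\pi_1(W)$ acquires one generator $z$ and $b$ relators $zv_iz^{-1}v_i'$, where $v_i,v_i'$ are words in the generators of $\pi_1(W)$. The generators of $\pi_1(W)$ have $\xi$-degree $0$, and we orient $z$ so that it has degree $1$.

Compute $\Delta_Y(z)$ from this decomposition. In the $b$ rows given by the new relators, every monomial has degree $0$ or $1$. In all other rows, including $c_z$, every monomial has degree $0$. So $A=j(\Delta_Y(z))$ satisfies $w_\xi(A)\leq b$. Since $G$ is infinite, Lemma \ref{l:fill} with $N=E$ gives $A\doteq(j(z)-1)(t-1)\,\tau(E)$. Hence
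\[
(\mu-1)A\doteq(j(z)-1)(t-1)D.
\]
Taking widths and using \eqref{e:add}, we get $|\xi(\mu)|+w_\xi(A)=2+w_\xi(D)$. Therefore $w_\xi(D)-|\xi(\mu)|\leq b-2=-\chi(S)$, as required.
\end{proof}

\section{Estimates from below: the general case}\label{s:main}

We now combine the moment formulas with the bound on the width.

\begin{thm}\label{t:main}
Let $M$ be a compact connected oriented 3-manifold, $H=H_1(M)$, and $\tau$ a representative of $\tau(M)$. Given $x\in H_2(M;\Qq/\Zz)$, put $u=d(x)$ and $f=(u-1)\tau$. Then $f\in\Qq[H]$, and $f\in\Zz[H]$ if $b_1(M)\geq1$. Moreover,
\[
\theta(x)\geq\spn\,\{\,h\cdot x\mid h\in H,\ |f_h|\geq1/2\,\}.
\]
\end{thm}

\begin{proof}
We may assume that $\chi(M)=0$, since otherwise $f=0$. The claims are unaffected by multiplying $\tau$ by $\pm H$, so we are free to choose the representative.

Apply Lemma \ref{l:mom} to any knot representing $u$. It gives $f\in\Qq[H]$. The values of $\varphi$ on a fibre of $\iota$ differ by integers. So when $\varepsilon=0$, formulas \eqref{e:mom} show that every $f_h$ is an integer.

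Now let $X$ be a simple folded surface representing $x$, pushed into the interior of $M$, and put $m=\chi_-(X)/i_X$. We must bound the span by $m$, and may assume that $m<1$. Use the notation of Section \ref{ss:mom} for $K=\sing(X)$. Choose $E$ so that $S=X\cap E$ is a properly embedded copy of $X$ cut open along $K$. Orient $\mu$ so that $\mu\cdot S=i_X$, and take $\varphi(g)=(g\cdot S)/i_X$. Then
\[
\varphi(\mu)=1,\qquad \varphi(g)\equiv\iota(g)\cdot x\pmod\Zz.
\]
Lemma \ref{l:width} gives $w_\varphi(D)\leq1+m$. By the choice of $s$,
\begin{equation}\label{e:window}
|\varphi(g)-s|\leq\frac{1+m}2\quad\text{for all } g\in B_D.
\end{equation}

Let $I\subset\Qq/\Zz$ be the image of the interval $[s+\frac{1-m}2,\,s+\frac{1+m}2]$, whose length is $m$. Suppose that $h\cdot x\notin I$. Then $h$ has a lift $g\in G$ with $|\varphi(g)-s|<\frac{1-m}2$. Every other lift $g\mu^k$, $k\neq0$, satisfies $|\varphi(g\mu^k)-s|>\frac{1+m}2$, and by \eqref{e:window} it does not occur in $D$. Formulas \eqref{e:mom} reduce to $D_g=\varepsilon$ and $f_h=\varepsilon\,(\varphi(g)-s)$. Hence $|f_h|<1/2$. Thus $I$ contains $h\cdot x$ whenever $|f_h|\geq1/2$.
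\end{proof}

An integer is non-zero exactly when its absolute value is at least $1/2$. Theorem \ref{t:main} therefore contains Turaev's first estimate.

\begin{thm}[{\cite[Theorem 4.1]{tu}}]
In the setting of Theorem \ref{t:main}, assume that $b_1(M)\geq1$. Then $(u-1)\tau\in\Zz[H]$ and
\[
\theta(x)\geq\spn\,\{\,h\cdot x\mid h\in B_{(u-1)\tau}\,\}.
\]
\end{thm}

\section{Estimates from below: rational homology spheres}\label{s:qhs}

It remains to recognize Turaev's second estimate as a case of Theorem \ref{t:main}.

\subsection{The correction term}
Let $M$ be an oriented rational homology 3-sphere and $H=H_1(M)$. Then $d$ is an isomorphism onto $H$, so $\Theta=\theta\circ d^{-1}$. The linking form is $L(h,u)=h\cdot d^{-1}(u)$.

An Euler structure $e$ on $M$, together with the homology orientation $\omega_M$ given by a point and the fundamental class, selects a representative $\tau=\tau(M,e,\omega_M)\in\Qq[H]$ of $\tau(M)$. We need only one property of this normalization, namely \cite[Theorem 4.3.1]{tu97} (see also \cite[Section 1.2]{dm}):
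\begin{equation}\label{e:link}
\tau_{hk}-\tau_h-\tau_k+\tau_1\equiv-L(h,k)\pmod\Zz\qquad(h,k\in H).
\end{equation}

Fix $u\in H$ of order $n\geq1$ and put $f=(u-1)\tau$. Turaev's statement involves a residue $K(e,u)\in\Zz/2n\Zz$, whose representatives $\kappa\in\Zz$ are characterized by
\begin{equation}\label{e:kappa}
-f_1\equiv\frac\kappa{2n}+\frac12\pmod\Zz.
\end{equation}
Choose $v\in H$ with $L(v,u)=1/n$. Its order $p$ is a multiple of $n$. Set
\[
\Sigma=\sum_{L(h,u)=0}h,\qquad \alpha_v=\sum_{j=0}^{p-1}\frac{2j+1-p}{2p}\,v^j.
\]
The element used in \cite{tu} is
\[
a_e(u)=\begin{cases}
f-v^{(\kappa+1)/2}\,\alpha_v\,\Sigma&\text{for odd }\kappa,\\[2pt]
f-\frac12\,v^{\kappa/2}(v+1)\,\alpha_v\,\Sigma&\text{for even }\kappa.
\end{cases}
\]

\begin{thm}[{\cite[Theorem 5.1]{tu}}]\label{t:qhs}
For all $u\in H$ and all Euler structures $e$ on $M$,
\[
\Theta(u)\geq\spn\,\{\,L(h,u)\mid h\in B_{a_e(u)}\,\}.
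\]
\end{thm}

\begin{proof}
Let $\rho:\Qq\to\Qq$ be the odd function of period $1$ with $\rho(y)=y$ for $|y|<1/2$ and $\rho(1/2)=0$. We claim that
\begin{equation}\label{e:round}
(a_e(u))_h=f_h-\rho(f_h)\quad\text{for all } h\in H.
\end{equation}
The right-hand side is non-zero exactly when $|f_h|\geq1/2$. So \eqref{e:round} and Theorem \ref{t:main} prove the theorem.

Write $L(h,u)=r/n$ with $0\leq r<n$. The coefficient of $h$ in $\alpha_v\Sigma$ is the sum of $(2j+1-p)/2p$ over $j=r,r+n,\dots,r+p-n$. This sum equals
\[
\frac{2r+1-n}{2n}=\rho\Bigl(\frac rn+\frac1{2n}-\frac12\Bigr).
\]
Formula \eqref{e:link} with $k=u^{-1}$ gives $f_h-f_1\equiv r/n$. By \eqref{e:kappa}, $f_h\equiv\frac rn-\frac\kappa{2n}-\frac12\pmod\Zz$. Replacing $h$ by $v^{-l}h$ lowers $r$ by $l$ modulo $n$, so for all $l\in\Zz$,
\[
(v^l\alpha_v\Sigma)_h=\rho\Bigl(f_h+\frac{\kappa+1-2l}{2n}\Bigr).
\]
For odd $\kappa$, taking $l=(\kappa+1)/2$ gives \eqref{e:round}. For even $\kappa$, the number subtracted from $f_h$ is the average of $\rho(f_h+\frac1{2n})$ and $\rho(f_h-\frac1{2n})$, and $f_h\in\frac12+\frac1n\Zz$. If $f_h\in\frac12+\Zz$, this average is $0=\rho(f_h)$. Otherwise $\rho$ is affine between the two points, and the average is again $\rho(f_h)$.
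\end{proof}

\section{An example and remarks}\label{s:misc}

\subsection{Surgery on the trefoil}
Let $M$ be the result of $5$-surgery on a trefoil, and let $K$ be the core of the surgery torus. Then $G$ has a generator $z$ with $\mu=z^5$ and $\varphi(z)=1/5$. We may take
\[
D=\frac{z^5-1}{z-1}\,(1-z+z^2)=1+z^2+z^3+z^4+z^6,
\]
so that $s=3/5$. Writing $y=\iota(z)$, we read off from \eqref{e:mom} that
\[
(u-1)\tau=\tfrac15\,(-3+3y-y^2+y^4).
\]
Only $1$ and $y$ have coefficients of absolute value at least $1/2$, whence $\Theta(u)\geq1/5$. A Seifert surface of genus one extends to a folded surface with $\chi_-=1$ and index $5$. So $\Theta(u)=1/5$, in agreement with \cite[Section 6.2]{tu}.

\subsection{Remarks}
1. The plan of passing to the exterior of $\sing(X)$ and reducing intersection numbers modulo $\Zz$ is Turaev's \cite{tu}.

2. Lemma \ref{l:width} is a form of the McMullen--Turaev inequality \cite{mc}, \cite[Chapter IV]{tu02}, and its row count goes back to Seifert. Proofs of such inequalities usually begin by rearranging the surface. In \cite{tuh}, for example, it is replaced by a weighted surface with connected complement, and cases are then distinguished according to the twisted homology of the pieces. Here the triangle inequality replaces the first step, and a single puncture makes the second unnecessary.

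3. Lemma \ref{l:mom} is a surgery formula, and it takes the place of \cite[X.4.d]{tu02}. Examining $D$ fibre by fibre is familiar from knot Floer homology, where $D$ appears as the Euler characteristic, see Rasmussen \cite{ra}. The second formula in \eqref{e:mom} has a Floer-theoretic analogue in \cite{wy}, where half the difference of two correction terms is identified with the Alexander grading of a distinguished relative $\mathrm{Spin}^c$ structure.

\end{document}
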